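# Rapidly mixing lattice dynamics: Area laws, separating histories and the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information between a region and its surroundings is analyzed for stationary states of local, rapidly mixing dynamics on $\mathbb Z^d$. An area law with a logarithmic correction was known for quantum dynamics that are frustration free or have pure stationary states. It is proved that, for finite range interactions, the logarithm can be removed in every dimension. For classical dynamics both extra hypotheses are then dropped. Translation invariant systems obey a strict area law for regions of any shape. Without translation invariance the information across a cube of side $n$ is $O(n^{d-1}\log^* n)$, and a cellular automaton attains this order for every $d\ge2$. Rapid mixing alone therefore does not imply an area law in discrete time.

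## 1. Introduction and summary

The correlations that local dynamics can sustain across a boundary are studied here in the stationary regime. A lattice state obeys an *area law* if the mutual information between a finite region $A$ and its surroundings is at most a constant times the boundary size $|\partial A|$. Thermal states of local Hamiltonians have this property [11]. Stationary states of irreversible dynamics need not be thermal, and the natural substitute for equilibrium is *rapid mixing*: a region forgets its initial condition in a time logarithmic in its volume.

Kastoryano and Eisert [7] derived an area law from a logarithmic Sobolev inequality, with a correction that grows with the size of the whole system. Brandão, Cubitt, Lucia, Michalakis and Pérez-García [3] obtained a bound of order $|\partial A|\log|A|$ from rapid mixing, provided that the dynamics is frustration free or its stationary states are pure. These results leave open whether the logarithm is necessary, and whether rapid mixing suffices on its own. The contributions of this paper are the following.

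First, the logarithm is unnecessary under either hypothesis of [3], for finite range interactions in any dimension (Theorem 3.2). The region may have any shape, and translation invariance is not assumed.

Second, every translation invariant, rapidly mixing classical system obeys a strict area law, in discrete or continuous time (Theorem 4.4). No reversibility, frustration freeness or positivity of rates is required.

Third, for arbitrary rapidly mixing classical systems the correction for cubes is at most the iterated logarithm $\log^*$ (Theorem 4.5). In discrete time and $d\ge2$ this is sharp (Theorem 5.1). Since a classical automaton is a local quantum channel, the example also rules out a general area law for rapidly mixing local channels. Quantum dynamics satisfying neither hypothesis of [3] are otherwise not treated, and sharpness of $\log^*$ in continuous time remains open.

Section 2 defines the models and introduces an example. Section 3 treats quantum dynamics. Section 4 develops the classical bounds by conditioning on a history that separates the two regions. Section 5 gives the counterexample, and Section 6 lists remaining questions. The longer proofs are in Appendices A and B.

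## 2. Lattice dynamics and rapid mixing

### 2.1. Notation and entropy

Each site of $\mathbb Z^d$ has $q$ levels, and distance is measured in the maximum norm. Write $W^r$ for the set of sites within distance $r$ of $W$, and $\partial A$ for the set of sites of $A$ adjacent to its complement. Logarithms have base 2, and $\log^*n$ is the least $k\ge1$ for which the $k$-fold logarithm of $n$ is at most 1. Constants $C,c>0$ may change from line to line. They depend only on $d$, $q$ and the mixing constants $C_0,\kappa,\gamma$ below.

The chain rule, strong subadditivity, data processing and Uhlmann's theorem are used in their standard forms [10]. So are the bound $I(W:B\mid E)\le2|W|\log q$ and the following consequence of the Alicki–Fannes inequality [1]:
$$
\|\sigma-\sigma'\|_1\le\delta\quad\Longrightarrow\quad |H(W\mid F)_\sigma-H(W\mid F)_{\sigma'}|\le C|W|\sqrt\delta. \tag{2.1}
$$
For two classical random configurations on a finite set $Y$, Fano's inequality gives
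$$
H(X_Y\mid X'_Y)\le C\sum_{x\in Y}\mathsf P(X_x\ne X'_x)^{1/2}. \tag{2.2}
$$

### 2.2. Quantum dynamics

The setting is the finite range case of the uniform families of [3, 5]. Range one is used to simplify notation; a larger range changes only the constants.

**Definition 2.1.** For each site $x$, let $\mathcal L_x$ be a Lindblad generator supported on $\{x\}^1$, of diamond norm at most 1. These are the *bulk terms*. For each cube $\Lambda$ put
$$
\mathcal L^\Lambda=\sum_{x:\,\{x\}^1\subseteq\Lambda}\mathcal L_x+\mathcal K^\Lambda,
$$
where $\mathcal K^\Lambda$ is an arbitrary Lindblad generator supported on $\partial\Lambda$. The family is *rapidly mixing* if there are states $\rho^\Lambda$ such that, for all cubes $\Lambda$, states $\sigma$ and times $t\geq 0$,
$$
\|e^{t\mathcal L^\Lambda}\sigma-\rho^\Lambda\|_1\le C_0|\Lambda|^\kappa e^{-\gamma t}. \tag{2.3}
$$
It is *frustration free* if, for every $\Lambda$, each bulk term of $\mathcal L^\Lambda$ annihilates $\rho^\Lambda$. It is *pure* if every $\rho^\Lambda$ is pure.

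### 2.3. Classical dynamics

Two kinds of dynamics on $\mathbb Z^d$ are treated together. In a *cellular automaton*, every site $x$ is updated at each integer time, as a function of the configuration on $\{x\}^1$ and an independent uniform mark. In a *particle system* [8], every site $x$ has an independent Poisson clock of rate one with uniform marks. When it rings, the configuration on $\{x\}^1$ is replaced by a function of that configuration and the mark. The update functions may depend on $x$. If they are translates of one function, the dynamics is *homogeneous*.

**Definition 2.2.** The dynamics is *rapidly mixing* if there is a probability measure $\mu$ with the following property. For every cube $W$, initial configuration and time $t$, the law on $W$ at time $t$ is within $C_0|W|^\kappa e^{-\gamma t}$ of $\mu_W$ in total variation.

The next example shows how old information can survive rapid mixing. It will be the building block in Section 5.

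**Example 2.1.** Let $d=2$, and let each site carry a data bit $z$ and a coin $c$. All coins are tossed afresh at every step. Fix integers $t\ge2$ and $y$, and put $\ell=2^t$.

The *ribbon* of height $t$ and base $y$ consists of a *source* at $(0,y)$, the *right rows*
$$
\{(s+i,\,y+s):0\le i<\ell\},\qquad 1\le s\le t,
$$
and their mirror images in the vertical axis. Index the sites on either side by $(s,i)$, and update by
$$
z_{s,i}\leftarrow z_{s-1,i}+c_{s,i-1}+c_{s,i}\pmod 2 .
$$
In this formula $c_{s,-1}$, $c_{s,\ell-1}$ and $z_{0,i}$ for $i\ge1$ are read as zero, while $z_{0,0}$ is read as the coin at the source. The rule has range one.

From the second step on, the coins add to each row an independent uniform vector of even weight. Given their parities, the rows are thus independent and uniform. At time $m\ge s$, the parity of row $s$ on either side equals the source coin at time $m-s$. Hence, from any initial configuration:

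(a) At every time $m\ge t+1$ the ribbon has the same law. The parities of its right rows are independent fair bits, equal to those of the mirror rows.

(b) At every time $m\ge2$, the data on any set of row sites containing no complete row are independent fair bits.

In both cases the current coins are independent of the data.

## 3. The area law for frustration free and pure families

Write $\Lambda_n=[-n,n]^d$. The dynamics enters the argument only through the following estimate, proved in Appendix A.

**Proposition 3.1.** *Let a rapidly mixing family be frustration free or pure. Fix a finite set $W$ and an integer $r\ge1$. For all sufficiently large $n$, the state $\rho^{\Lambda_n}$ satisfies, with $F=\Lambda_n\setminus W^r$,*
$$
I(W:F)+I(W:F\mid W^r\setminus W)\le C(r+\operatorname{diam}W)^Ce^{-cr}.
$$

Applying such an estimate to a whole region requires $r$ to be logarithmic in its diameter. To avoid this, the layer at depth of order $r$ is cut into pieces of diameter polynomial in $r$, separated by corridors of small total volume. The use of clustering together with conditional independence on separated pieces resembles the state preparation scheme of [4].

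**Theorem 3.2.** *Let a rapidly mixing family be frustration free or pure. For every finite set $A$ and all sufficiently large $n$, the state $\rho^{\Lambda_n}$ satisfies*
$$
I(A:\Lambda_n\setminus A)\le C|\partial A|.
$$
*In the pure case the entanglement entropy of $A$ is therefore at most $C|\partial A|$.*

*Proof.* Put $B=\Lambda_n\setminus A$ and $A_r=\{x\in A:\operatorname{dist}(x,A^c)>r\}$. Then $|A\setminus A_r|\le Cr^d|\partial A|$. We show that, for $r\ge2$,
$$
I(A_r:B)\le I(A_{4r}:B)+C|\partial A|/r. \tag{3.1}
$$

Let $L=r^{d+2}$. Arrange cubes of side $L-r$ periodically with period $L$, so that distinct cubes are at distance greater than $r$. Let $Z$ be the part of $A_r\setminus A_{4r}$ lying in no cube. Averaging over translations of the arrangement gives one for which
$$
|Z|\le (dr/L)\,|A\setminus A_{4r}|\le C|\partial A|/r.
$$
Let $N_i$ and $S_i$ be the intersections of the $i$th cube with $A_r\setminus A_{3r}$ and $A_{3r}\setminus A_{4r}$, respectively.

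Expand $I(A_r:B)$ by the chain rule, revealing first $A_{4r}$, then the $N_i$, then $Z$, and finally the $S_i$. At each stage let $E$ be the set already revealed.

When $N_i$ is revealed, $B\cup E$ is disjoint from $N_i^r$. Thus
$$
I(N_i:B\mid E)\le I(N_i:\Lambda_n\setminus N_i^r).
$$
Revealing $Z$ contributes at most $2|Z|\log q$. When $S_i$ is revealed, $E$ contains $S_i^r\setminus S_i$, because $S_i^r\subseteq A_r$ and $S_i^r$ meets no other $S_j$. Thus
$$
I(S_i:B\mid E)\le I(S_i:\Lambda_n\setminus S_i^r\mid S_i^r\setminus S_i).
$$

There are at most $Cr^d|\partial A|$ nonempty pieces, and each contributes at most $Cr^Ce^{-cr}$ by Proposition 3.1. This proves (3.1).

Now sum over $r=2\cdot4^j$ until $A_r$ is empty, and use $I(A:B)\le I(A_2:B)+C|\partial A|$. Only finitely many pieces occur and they do not depend on $n$, so Proposition 3.1 applies to all of them once $n$ is large. ∎

## 4. Separating histories and classical dynamics

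### 4.1. Preliminaries and outline of argument

Fix a rapidly mixing classical dynamics. Start it from a constant configuration at the integer time $-T$, and let $X$ be the configuration at time $0$. Let $\xi_{y,s}$ be the noise used at site $y$ during $(-s,-s+1]$, for $1\le s\le T$, and call $s$ its *age*. These variables are independent. Write $\xi_{\ge r}$ for all those of age at least $r$. All bounds below are uniform in $T$.

Given $\xi_{\ge r}$, the dynamics runs for a further time $r-1$. Definition 2.2 and (2.1) therefore give, for every cube $W$,
$$
I(\xi_{\ge r}:X_W)\le C|W|^{1+\kappa/2}e^{-\gamma r/2}. \tag{4.1}
$$

For a set $K$ of pairs $(y,s)$, let $X^{(K)}$ be the outcome when the noise in $K$ is suppressed: its rings are deleted or, in discrete time, its marks are set to zero. With $v=5^de^2$,
$$
\mathsf P\big(X_x\ne X^{(K)}_x\big)\le p_K(x):=\min\Big\{1,\sum_{(y,s)\in K}e^{vs-|x-y|}\Big\}. \tag{4.2}
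$$
For automata this is immediate. For particle systems, a ring at $y$ can affect $x$ only through a time-ordered chain of $k\ge|x-y|/2$ overlapping updates. The expected number of such chains in time $s$ is at most $\sum_{k\ge|x-y|/2}(5^ds)^k/k!\le e^{vs-|x-y|}$.

Order the pairs $(y,s)$ by decreasing age, and lexicographically within each age. Conditioning on a lexicographic past is a standard device for random fields [6].

**Definition 4.1.** The information *retained* from $(y,s)$ is
$$
a(y,s)=\sup_{Y\text{ finite}}I\big(\xi_{y,s}:X_Y\mid\text{all noise preceding }(y,s)\big).
$$
Put $a(K)=\sum_{(y,s)\in K}a(y,s)$.

Conditioning on additional independent noise can only increase the information that $X$ carries about a given noise variable. Hence, if $K$ is finite with ages in $[r,R)$, the chain rule gives
$$
I(\xi_K:X\mid\xi_{\ge R})\le a(K)\le I(\xi_K:X\mid\xi_{\ge r}\setminus\xi_K). \tag{4.3}
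$$
Here information about $X$ again means a supremum over finite sets of sites. Conditioning on all other noise and using (2.2) and (4.2) also gives
$$
a(y,s)\le Cs^d. \tag{4.4}
$$

**Definition 4.2.** For $1\le r\le T+1$, the *separating history* of a finite set $A$ is
$$
\mathcal S_r(A)=\{(y,s):s<r,\ \operatorname{dist}(y,\partial A)\le2vs\}.
$$

That two parts of a local process become independent given the history of a separator is a known principle; a version for reaction networks is proved in [2]. The first lemma is an approximate form of it. It charges only for the part of the history that is still visible at time zero.

**Lemma 4.1.** *For finite disjoint sets $A,B$ and $1\le r\le T+1$,*
$$
I(X_A:X_B\mid\xi_{\ge r})\le C|\partial A|+a(\mathcal S_r(A)).
$$

By (4.1), a window of moderate size reveals almost nothing about old noise. Example 2.1 shows that several windows together may reveal more. The second lemma bounds this excess by the information that younger noise carries across their boundaries.

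**Lemma 4.2.** *Let $K$ be finite, with all ages at least $r$. Let $V_1,\dots,V_k$ be disjoint cubes of side $L$, with union $U$. Then*
$$
a(K)\le CkL^{d(1+\kappa/2)}e^{-\gamma r/2}+C\sum_{x\notin U}p_K(x)^{1/2}+CkL^{d-1}+\sum_{i=1}^k a(\mathcal S_r(V_i)).
$$

Taking a single window shows that retained information decays with age on spatial average.

**Lemma 4.3.** *For every cube $V$ of side $s^{3d+3}$,*
$$
a(V\times\{s\})\le C|V|s^{-d-2}.
$$

The three lemmas are proved in Appendix B.

### 4.2. Area law theorems

**Theorem 4.4.** *The stationary measure of a homogeneous, rapidly mixing cellular automaton or particle system satisfies*
$$
I(A:B)\le C|\partial A|
$$
*for all finite disjoint sets $A,B\subset\mathbb Z^d$.*

*Proof.* The dynamics, the initial configuration and the lexicographic order are translation invariant. So $a(y,s)$ does not depend on $y$, and Lemma 4.3 gives $a(y,s)\le Cs^{-d-2}$. The separating history has at most $Cs^d|\partial A|$ elements of age $s$. Lemma 4.1 with $r=T+1$ therefore gives
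$$
I(X_A:X_B)\le C|\partial A|\Big(1+\sum_{s\ge1}s^{-2}\Big).
$$
As $T\to\infty$, the law of $X_{A\cup B}$ converges to $\mu_{A\cup B}$. ∎

Without homogeneity, retained information may concentrate near $\partial A$. It cannot also concentrate near the boundaries of randomly placed windows. This controls an exponentially long range of ages at once.

**Theorem 4.5.** *The stationary measure of any rapidly mixing cellular automaton or particle system satisfies*
$$
I(A:B)\le Cn^{d-1}\log^*n
$$
*whenever $A$ is a cube of side $n\ge2$ and $B$ is finite and disjoint from $A$.*

*Proof.* By (4.1), there is an integer $t_*\le C\log n$ with $I(\xi_{\ge t_*}:X_A)\le1$. For $T\ge t_*$, Lemma 4.1 gives
$$
I(X_A:X_B)\le1+Cn^{d-1}+a(\mathcal S_{t_*}(A)). \tag{4.5}
$$
Put $b=\gamma/[d(2+\kappa)(3d+3)]$. We claim that
$$
a\big(\mathcal S_R(A)\setminus\mathcal S_r(A)\big)\le Cn^{d-1}\qquad\text{if } r<R\le\min\{e^{br},t_*\}. \tag{4.6}
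$$

Let $K$ be the set on the left, and put $L=R^{3d+3}$. Then $L\le Cn$ and $L^{d(1+\kappa/2)}e^{-\gamma r/2}\le1$. Tile $\mathbb Z^d$ by cubes of side $L$, with a uniformly random translation. Apply Lemma 4.2 to the tiles that meet $(\partial A)^{8vR}$. There are $k\le C(n/L)^{d-1}$ of them, so the first and third terms are at most $Cn^{d-1}$.

For the second term, let $x\notin U$ and $h=\operatorname{dist}(x,\partial A)$, so that $h>8vR$. Every $(y,s)\in K$ has $|x-y|\ge3h/4>6vR$. Hence $p_K(x)\le Ce^{-h/4}$, and this term is also at most $Cn^{d-1}$.

For the last term, all sites involved lie in a fixed set $D=(\partial A)^{CL}$. A pair $(y,s)$ with $s<r$ belongs to the separating history of at most $C$ tiles. The probability that it belongs to any of them is at most $Cs/L$. Since $s^{3d+3}\le L$, the set $D$ can be covered by cubes of side $s^{3d+3}$ with total volume at most $CLn^{d-1}$. By Lemma 4.3, the mean of the last term is at most
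$$
\frac CL\sum_{s<r}s\,a(D\times\{s\})\le Cn^{d-1}\sum_{s\ge1}s^{-d-1}.
$$
This proves (4.6).

Choose a large constant $r_0$, and put $r_{j+1}=\lfloor e^{br_j}\rfloor$. This sequence passes $t_*$ after $O(\log^*n)$ steps. Ages below $r_0$ contribute at most $Cn^{d-1}$ by (4.4), and each subsequent range contributes at most the same by (4.6). Substitute into (4.5) and let $T\to\infty$. ∎

## 5. An automaton that violates the area law

A ribbon of height $t$ shares $t$ bits across a boundary of length $t$. Its rows recede from that boundary, leaving a triangular space in which much smaller ribbons can be placed. Each level of nesting adds about one bit per boundary site.

**Theorem 5.1.** *For every $d\ge2$ there is a rapidly mixing cellular automaton with four states per site whose stationary measure satisfies*
$$
I(A:B)\ge cn^{d-1}\log^*n
$$
*for pairs of disjoint cubes $A,B$ of arbitrarily large side $n$. From any initial configuration, every cube of side $n$ has exactly its stationary law at all times $m\ge\log n+2$.*

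*Proof.* It suffices to treat $d=2$, since independent copies can be stacked in the remaining directions. Define
$$
t_1=2,\qquad w_k=t_k+2^{t_k},\qquad t_k=2^{k+1}w_{k-1}\quad(k\ge2).
$$
Then $t_k<2^{w_{k-1}}$, so $w_k\le2^{2^{w_{k-1}}}$ and $\log^*w_k\le Ck$.

*Construction.* A *block* of order 1 and base $y$ is the ribbon of height $t_1$ and base $y$. A block of order $k\ge2$ and base $y$ consists of the ribbon of height $t_k$ and base $y$, together with blocks of order $k-1$ with bases
$$
y+w_{k-1}+jt_{k-1},\qquad 0\le j<m_k:=\lfloor(t_k-w_{k-1})/t_{k-1}\rfloor.
$$
By induction, the rows of a block lie in $(-w_k,w_k)\times(y,y+t_k]$, and its sources are distinct points of $\{0\}\times[y,y+t_k)$.

No rows overlap. Indeed, the smaller blocks have rows at height $y+s$ only when $s>w_{k-1}$, and there they satisfy $|x_1|<w_{k-1}$. The large ribbon satisfies $|x_1|\ge s$ at that height.

Let $N_k$ be the number of right rows in a block of order $k$. We have $N_k=t_k+m_kN_{k-1}$ and $m_kt_{k-1}\ge(1-2^{-k})t_k$. Thus $N_1/t_1=1$ and
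$$
N_k/t_k\ge1+(1-2^{-k})N_{k-1}/t_{k-1},
$$
which gives $N_k\ge kt_k/2$ by induction.

For each $k$, reserve a separate horizontal band of height $w_k$, and stack $\lfloor w_k/t_k\rfloor$ blocks of order $k$ in it. Run the rule of Example 2.1 on every ribbon. At every site outside the rows, set the data bit to zero and toss the coin.

*Mixing.* Distinct ribbons evolve independently. Consider a square of side $n$ at a time $m\ge\log n+2$. A ribbon with $2^t\le n$ is in its stationary law by property (a). A ribbon with $2^t>n$ has no complete row in the square, so property (b) applies. The law on the square is therefore exactly stationary. In particular, at every time $m$ its distance from stationarity is at most $4n2^{-m}$.

*Information.* Let $A$ be the square of side $w_k$ immediately to the right of the vertical axis in the $k$th band, and let $B$ be its mirror image. The square $A$ contains $\lfloor w_k/t_k\rfloor N_k\ge kw_k/4$ complete rows. Their parities are independent fair bits and can also be read from $B$. Hence
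$$
I(A:B)\ge kw_k/4\ge cw_k\log^*w_k. \qquad ∎
$$

## 6. Directions for future research

The ribbons rely on synchronous updating, since an entire row is moved or reset in one step. It would be of interest to decide whether the factor $\log^*n$ can occur for particle systems, or in one dimension.

The arguments of Section 4 condition on old noise without disturbing the evolution. This operation has no direct quantum counterpart. Whether Theorems 4.4 and 4.5 extend to Lindblad dynamics that are neither frustration free nor pure is not settled here.

## Appendix A. Proof of Proposition 3.1

### A.1. Finite speed of propagation

The following is a Lieb–Robinson estimate of the kind proved in [9] and adapted to frustration free dynamics in [3].

**Lemma A.1.** *Let $\mathcal M=\mathcal K+\sum_{y\in J}\mathcal L_y$, where $\mathcal K$ is a Lindblad generator, and let $u$ be a state. Fix a site $x$ and $h\geq 0$. Suppose that, for every $y\in J\cup\{x\}$ with $|y-x|\le h$, we have $\mathcal L_yu=0$ and the supports of $\mathcal L_y$ and $\mathcal K$ are disjoint. Then, with $v=5^de^2$,*
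$$
\|\mathcal L_xe^{s\mathcal M}u\|_1\le e^{vs-h}.
$$
*The same holds in operator norm for the adjoint generators, when $u$ is an observable of norm at most one.*

*Proof.* Write $u(s)=e^{s\mathcal M}u$. For $y$ as in the hypothesis, let $\mathcal M_y$ be $\mathcal M$ with the bulk terms $\mathcal L_z$, $|z-y|\le2$, removed. It commutes with $\mathcal L_y$ and generates contractions. Since
$$
\frac{d}{ds}\mathcal L_yu(s)=\mathcal M_y\mathcal L_yu(s)+\sum_{z\in J:\,|z-y|\le2}\mathcal L_y\mathcal L_zu(s),
$$
we obtain $\|\mathcal L_yu(s)\|\le\sum_z\int_0^s\|\mathcal L_zu(s')\|\,ds'$, with the same range of $z$. Starting at $x$, this can be iterated $k=\lfloor h/2\rfloor+1$ times. The result is at most $(5^ds)^k/k!\le e^{vs-2k}$. ∎

The lemma will be combined with Duhamel's inequality,
$$
\|e^{t\mathcal L}u-e^{t\mathcal M}u\|\le\int_0^t\|(\mathcal L-\mathcal M)e^{s\mathcal M}u\|\,ds. \tag{A.1}
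$$

### A.2. Proof of the proposition

For $r<10$ the dimension bound suffices, so let $r\ge10$. Write $\delta(\Lambda,r)$ for any quantity at most $C|\Lambda|^Ce^{-cr}$, and $\tau$ for the maximally mixed state. A bulk term *straddles* a set if its support $\{x\}^1$ meets both the set and its complement.

*Step 1: cutting the dynamics.* Let $\Lambda\supseteq W^r$ be a cube, and put $Y=W\cup(\Lambda\setminus W^r)$. Obtain $\mathcal M$ from $\mathcal L^\Lambda$ by deleting the terms that straddle $W^{\lfloor r/2\rfloor}$. Lemma A.1 applies to each deleted term and any observable on $Y$, with $h=\lfloor r/2\rfloor-3$.

Take $t=r/(4v)$. By (A.1) and (2.3), the marginals on $Y$ of $\rho^\Lambda$ and $e^{t\mathcal M}\tau$ differ by $\delta(\Lambda,r)$. The latter state is a product across the cut. Therefore
$$
\|\rho^\Lambda_Y-\omega_W\otimes\omega'\|_1\le\delta(\Lambda,r), \tag{A.2}
$$
where $\omega_W$ depends on $W$ and $r$ but not on $\Lambda$.

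*Step 2: the estimate in a small cube.* Choose a cube $P\supseteq W^r$ of side at most $\operatorname{diam}W+2r+1$. Put $Q=P^r$, $S=W^r\setminus W$ and $F_0=Q\setminus W^r$. We show that, in the state $\rho^Q$,
$$
I(W:F_0)+I(W:F_0\mid S)\le\delta(Q,r). \tag{A.3}
$$
The first term is bounded by (A.2) and (2.1). In the pure case the two terms are equal.

In the frustration free case let $\sigma=\tau_W\otimes\rho^Q_{Q\setminus W}$. Write $\mathcal L^Q=\mathcal M+\mathcal N_1+\mathcal N_2$, where $\mathcal M$ contains the terms supported in $W^r$, and $\mathcal N_1$ contains those straddling it.

Since $\mathcal L^Q$ and all its bulk terms annihilate $\rho^Q$, so does $\mathcal N_2$. This generator is supported outside $W^r$, so it commutes with $\mathcal M$ and with replacement of the state on $W$. Hence $\mathcal N_2e^{s\mathcal M}\sigma=0$. Every bulk term whose support avoids $W$ annihilates $\sigma$, so Lemma A.1 applies to each term of $\mathcal N_1$ with $h=r-2$.

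Taking $t=r/(2v)$ in (A.1) and (2.3) gives
$$
\|\rho^Q-e^{t\mathcal M}\sigma\|_1\le\delta(Q,r).
$$
The state $e^{t\mathcal M}\sigma$ is obtained from $\rho^Q_{S\cup F_0}$ by a channel from $S$ to $W\cup S$. Data processing and (2.1) give
$$
I(W\cup S:F_0)\le I(S:F_0)+\delta(Q,r)
$$
in the state $\rho^Q$. This proves (A.3).

*Step 3: enlarging the cube.* This step follows the method of [3]. Let $n$ be so large that $Q\subseteq\Lambda_{n/2}$. Put $Q_j=Q^j$ for as long as $Q^j\subseteq\Lambda_n$, and end the sequence with $\Lambda_n$. For consecutive members, $|Q_{j+1}|\le C|Q_j|$ and $Q_j=P^{r+j}$. We claim that a channel acting outside $P$ takes $\rho^{Q_j}$ to within $\delta(Q_j,r+j)$ of $\rho^{Q_{j+1}}$.

In the pure case, apply (A.2) with $P$ and $r+j$ in place of $W$ and $r$. The two states have marginals on $P$ within $\delta(Q_j,r+j)$ of each other, and Uhlmann's theorem supplies the channel.

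In the frustration free case, extend $\rho^{Q_j}$ by $\tau$ to a state $u$ on $Q_{j+1}$. Obtain $\mathcal M$ from $\mathcal L^{Q_{j+1}}$ by deleting the bulk terms that meet $P$. Lemma A.1 applies to each deleted term with $h=r+j-3$. For $t=(r+j)/(2v)$, (A.1) and (2.3) show that $e^{t\mathcal M}u$ has the required accuracy.

Compose these channels. The errors sum to $\delta(Q,r)$, so $\rho^{\Lambda_n}$ is within $\delta(Q,r)$ of a state obtained from $\rho^Q$ by a channel from $F_0$ to $\Lambda_n\setminus W^r$. Data processing and (2.1) transfer (A.3) to $\rho^{\Lambda_n}$. Finally, $|Q|\le C(r+\operatorname{diam}W)^d$. ∎

## Appendix B. Proofs for Section 4

*Proof of Lemma 4.1.* Write $\mathcal S=\mathcal S_r(A)$. Divide the pairs $(y,s)\notin\mathcal S$ with $s<r$ into $K_{\rm in}$, where $y\in A$, and $K_{\rm out}$, where $y\notin A$. Put
$$
\widetilde X_A=X_A^{(K_{\rm out})},\qquad \widetilde X_B=X_B^{(K_{\rm in})}.
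$$
Given $\xi_{\ge r}$ and $\xi_{\mathcal S}$, these depend on disjoint sets of independent variables. Hence
$$
I(\widetilde X_A:\widetilde X_B\mid\xi_{\ge r})\le I(\widetilde X_A:\xi_{\mathcal S}\mid\xi_{\ge r}). \tag{B.1}
$$

If $(y,s)$ is suppressed in the definition of $\widetilde X_x$, a shortest lattice path from $x$ to $y$ meets $\partial A$. Thus
$$
|x-y|\ge\operatorname{dist}(x,\partial A)+\operatorname{dist}(y,\partial A)>2vs.
$$
By (4.2),
$$
\mathsf P(X_x\ne\widetilde X_x)\le\sum_{y:\,|x-y|\ge\operatorname{dist}(x,\partial A)}|x-y|e^{-|x-y|/2}\le Ce^{-\operatorname{dist}(x,\partial A)/4}.
$$
The square roots of these bounds sum to at most $C|\partial A|$. By (2.2), removing the tildes changes each side of (B.1) by at most $C|\partial A|$. The first inequality of (4.3) completes the proof. ∎

*Proof of Lemma 4.2.* Let $Y\supseteq U$ be finite, and put $\mathcal G=\xi_{\ge r}\setminus\xi_K$. Subadditivity gives
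$$
H(X_Y\mid\mathcal G)\le H(X_{Y\setminus U}\mid\mathcal G)+\sum_iH(X_{V_i}\mid\mathcal G),
$$
while the chain rule gives
$$
H(X_Y\mid\xi_{\ge r})\ge H(X_{Y\setminus U}\mid\xi_{\ge r})+\sum_i\big[H(X_{V_i}\mid\xi_{\ge r})-I(X_{V_i}:X_{Y\setminus V_i}\mid\xi_{\ge r})\big].
$$
Subtracting,
$$
I(\xi_K:X_Y\mid\mathcal G)\le I(\xi_K:X_{Y\setminus U}\mid\mathcal G)+\sum_i I(\xi_{\ge r}:X_{V_i})+\sum_iI(X_{V_i}:X_{Y\setminus V_i}\mid\xi_{\ge r}).
$$

The pair $(X^{(K)},\mathcal G)$ is independent of $\xi_K$. The first term is therefore at most $H(X_{Y\setminus U}\mid X^{(K)}_{Y\setminus U})$, which is bounded by (2.2) and (4.2). The two sums are bounded by (4.1) and Lemma 4.1. Take the supremum over $Y$ and use the second inequality of (4.3). ∎

*Proof of Lemma 4.3.* Apply Lemma 4.2 with $r=s$, $K=V\times\{s\}$ and the single window $V$, of side $L=s^{3d+3}$. The first term is bounded by a constant.

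For $x\notin V$ we have $p_K(x)\le\min\{1,Ce^{vs-\operatorname{dist}(x,\partial V)/2}\}$, so the second term is at most $Cs^dL^{d-1}$. By (4.4),
$$
a(\mathcal S_s(V))\le C|\partial V|\sum_{t<s}t^{2d}\le Cs^{2d+1}L^{d-1}.
$$
The total is at most $Cs^{2d+1}L^{d-1}=C|V|s^{-d-2}$. ∎
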